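\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\rv}{{\bf r}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\dv}{{\bf d}}
\newcommand{\Dv}{{\bf D}}
\newcommand{\Fv}{{\bf F}}
\newcommand{\Pv}{{\bf P}}
\newcommand{\pol}{\hat{\bf e}}
\newcommand{\gs}{{\sf g}}
\newcommand{\Gc}{{\cal G}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ima}{{\rm Im}\,}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Convergent corrections to the Lorentz-Lorenz formula\\ for a dense Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear optical response of an ideal Bose-Einstein condensate of stationary point dipoles, keeping recurrent scattering to all orders. We prove that, at complex frequency, the expansion in powers of the density has a radius of convergence bounded below independently of the number of atoms. In the high-density limit, scale invariance extends the convergence to real frequencies. The susceptibility of the unbroadened gas is thus the sum of a convergent series whenever the detuning exceeds a fixed multiple of the Lorentz-Lorenz shift. The Borel sum of the same series determines the rest of the line. Contact interactions drop out, with an error bound independent of the atom number.
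\end{abstract}

\maketitle

Near-resonant light is a standard probe of a Bose-Einstein condensate (BEC), and a condensate can hold many atoms per cubic wavelength. Experiments on dense cold gases \cite{COR17} find that the optical response then differs markedly from that of independent atoms.

Ruostekoski and Javanainen described the response at low intensity by a hierarchy of equations for atomic correlation functions \cite{RUO97a}. They went on to argue that the contact terms of the dipole field cancel, and obtained the Lorentz-Lorenz (LL) formula for a BEC by discarding recurrent scattering \cite{RUO97b}. They left open its range of validity and the form of the corrections at high density. Summing recurrent scattering within pairs gives the second order in the density \cite{LEE94,MOR95,PAIRS}. Beyond that order, what is known comes mainly from simulations. These show that the LL shift fails in a cold gas \cite{JAV14}. They also show that at high density the spectra collapse onto a function of detuning divided by density, with a refractive index that saturates, and an approximate renormalization scheme reproduces this behavior \cite{AND21}. Formal expansions to all orders in the density have long been available \cite{FEL82}. Duerinckx and Gloria proved convergence for random dilutions of nonresonant inclusions with bounded overlap, but for uncorrelated positions their bounds on the coefficients grow factorially \cite{DUE16}. We know of no published convergence proof for resonant atoms.

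In this paper we prove that the density expansion of the optical response of an ideal BEC converges. At high density it converges even at real frequencies in the wings of the line, where the gas absorbs and no damping is available to control the resonances. The LL formula thereby becomes the first step of a convergent expansion with a geometric bound on the remainder.

We consider stationary atoms with a $J_g=0\rightarrow J_e=1$ transition at low light intensity. As in Ref.~\cite{RUO97b}, $\delta$ is the detuning, $\kappa={\cal D}^2/\hbar\epsilon_0$ is given by the reduced dipole moment ${\cal D}$, and the wave number $k$ is held fixed across the line. We introduce an auxiliary broadening $\eta>0$, to be removed at the end, and write $\Delta=(\delta+i\eta)/\kappa$. The hierarchy is solved by averaging classical electrodynamics over the atomic positions \cite{JAV99}. In a driving field $\Dv$, the dipoles at $\rv_1,\rv_2,\ldots$ obey
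\beq
\sum_l H_{jl}\dv_l-\Delta\,\dv_j=\Dv(\rv_j),\qquad
H_{jl}=-\gs(\rv_j-\rv_l)\quad(j\ne l),\qquad H_{jj}=-\frac{ik^3}{6\pi},
\label{eq:cde}
\eeq
where $\gs(\rv)=(k^2+\nabla\nabla)e^{ikr}/4\pi r$ for $r>0$. Its imaginary part,
$\Ima\gs(\rv)=(k^3/16\pi^2)\int d\Omega\,(1-\hat{\bf u}\hat{\bf u})e^{ik\hat{\bf u}\cdot\rv}$,
is a positive semidefinite kernel. Hence $\Ima H\le0$ and $\|(H-\Delta)^{-1}\|\le1/\Ima\Delta$.

The density correlation functions of an ideal BEC factorize, so the positions form a Poisson process. We take its density $\rho(\rv)$ to be at most $\bar\rho$ and to vanish outside a ball of diameter $L$.

The propagator splits as $\gs=\gs_0+\gs_1$, with
\beq
\gs_0(\rv)=\frac{3\hat{\bf r}\hat{\bf r}-1}{4\pi r^3},\qquad \|\gs_1(\rv)\|\le\frac{k^2}{2\pi r}.
\eeq
Let $\Gc$ be convolution with the principal value of $\gs_0$ plus $\gs_1$ cut off at $r=3L$. The cutoff has no effect within the sample. The Fourier transform of $\gs_0$ is $\frac13-\hat{\bf q}\hat{\bf q}$, so on square-integrable fields
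\beq
\|\Gc\|\le M\equiv\tfrac23+9(kL)^2 .
\eeq

We study the coherent scattering amplitude
\beq
A=\frac1{L^3}\Bigl\langle\sum_j\Fv^*(\rv_j)\cdot\dv_j\Bigr\rangle .
\label{eq:A}
\eeq
Here $\Dv$ and $\Fv$ solve the Helmholtz equation and have magnitude at most one. They may be, for instance, the incoming and outgoing plane waves. The part of $A$ of order $n$ in the density is the cluster integral \cite{FEL82}
\beq
A_n=\frac1{L^3\,n!}\int\prod_{j=1}^n\rho(\rv_j)\,d^3r_j
\sum_{S\subset\{1,\ldots,n\}}(-1)^{n-|S|}\sum_{j\in S}\Fv^*(\rv_j)\cdot\dv_j^{S},
\label{eq:An}
\eeq
where $\dv^S$ solves Eq.~(\ref{eq:cde}) with only the atoms in $S$ present. Below, $C$ denotes constants that depend at most on $kL$, and $(\Fv,\Pv)=\int d^3r\,\Fv^*\cdot\Pv$.

Our results are the following two statements.

(I) {\em For all $n\ge1$ and $\Ima\Delta>0$, whatever the number of atoms,}
\beq
|A_n|\le\left(C\bar\rho/\Ima\Delta\right)^n .
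\label{eq:main}
\eeq

(II) {\em There are a universal function $\Phi(z)$, analytic for $\Ima z>0$, and an absolute constant $C_0$ such that}
\beq
\Phi(z)=\sum_{n=1}^\infty\frac{c_n}{z^n}\quad\mbox{for }|z|>C_0,\qquad |c_n|\le C_0^n .
\label{eq:series}
\eeq
{\em Let $\bar\rho\to\infty$ with $k$, $L$, $\Dv$, $\Fv$, $z=\Delta/\bar\rho$, and the profile $w=\rho/\bar\rho$ fixed, $w$ being continuous almost everywhere. Then $A\to L^{-3}(\Fv,\Pv)$, where $\Pv$ vanishes wherever $w$ does and elsewhere solves}
\beq
\Pv(\rv)=\Phi\bigl(z/w(\rv)\bigr)\,\bigl[\Dv(\rv)+(\Gc\Pv)(\rv)\bigr].
\label{eq:macro}
\eeq
Although (I) requires broadening, the condition in Eq.~(\ref{eq:series}) involves only $|z|$. The series therefore gives the limit $\eta\to0$ as well.

There are two obstacles to the proof. The $1/r^3$ field is not absolutely integrable, and uncorrelated atoms form arbitrarily dense clumps that couple arbitrarily strongly to their surroundings. We enclose every clump in a territory whose volume is proportional to its number of atoms, and treat the interior exactly. Seen from outside, every territory then has a bounded response. The field between territories enters only through the operator norm of $\Gc$, an idea also used in Refs.~\cite{DUE16,BOU18}. Finally, we rewrite the hierarchy in terms of territories and show that it is generated by a bounded operator, even for complex densities.

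We begin the derivation by noting that $H$, $\Delta$, and $\rho$ are all inverse volumes, so that the unit of length is at our disposal. We shall find constants $c_0>0$ and $\Delta_0=\Delta_0(kL)$ such that
\beq
|A|\le C\quad\mbox{whenever}\quad|\rho(\rv)|\le c_0,\quad\Ima\Delta\ge\Delta_0 ,
\label{eq:goal}
\eeq
with complex $\rho$ allowed in the Poisson weights. This suffices for (I). Indeed, choose the unit so that $\Ima\Delta=\Delta_0$ and replace $\rho$ by $\zeta\rho$. Then $A$ is an entire function of $\zeta$, and Cauchy's inequality on the circle $|\zeta|=c_0/\bar\rho$ gives Eq.~(\ref{eq:main}).

The territories are defined as in the Calder\'on-Zygmund and Whitney constructions of harmonic analysis \cite{STE70}. For a set $Y$ of $p$ atoms, let $U_Y$ be the union of all open balls $B$ that contain at least $|B|$ atoms of $Y$, where $|B|$ is the volume. The territory $U_Y$ grows with $Y$ and contains the ball of unit volume around each atom. Only balls of volume at least one are needed, since a smaller one can be enlarged.

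Divide space into half-open unit cubes. Let $\sigma(S)$ be the number of cubes that meet a set $S$, and put $\sigma_Y=\sigma(U_Y)$. By the Vitali covering lemma, we can select disjoint defining balls whose fivefold enlargements cover $U_Y$. Their total volume is at most $p$, and their eightfold enlargements cover every cube that meets $U_Y$. Thus
\beq
|U_Y|\le125\,p,\qquad\sigma_Y\le512\,p .
\label{eq:vol}
\eeq

Let $B_j$ be the ball around atom $j$ whose radius $R_j$ is half the distance from $\rv_j$ to the complement of $U_Y$. At every point $\rv$,
\beq
\sum_{j:\,\rv\in B_j}\frac1{|B_j|}\le27 .
\label{eq:27}
\eeq
To see this, let $s$ be the distance from $\rv$ to the complement of $U_Y$, and let $B$ be the ball of radius $s$ around $\rv$. If $\rv\in B_j$, then $R_j<s<3R_j$, so that $\rv_j\in B$ and $|B_j|>|B|/27$. No larger concentric ball lies in $U_Y$, and hence $B$ contains at most $|B|$ atoms.

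Call a partition of the atoms separated if the territories of its blocks are disjoint. The common refinement of two separated partitions is separated, so every configuration has a unique finest one. Its blocks admit no further separation, and we call sets with this property polymers. Conversely, any family $\Gamma$ of polymers with disjoint territories is the finest separated partition of its union. All families below have disjoint territories. The Poisson average is therefore exactly an average over a hard-core gas,
\beq
\langle u\rangle=\frac1Z\int\mu(d\Gamma)\,u(\Gamma),\qquad
\mu(dY)=\frac1{p!}\prod_{j=1}^p\rho(\rv_j)\,d^3r_j,\qquad Z=e^{\int\rho}.
\eeq
For a family of $m$ polymers $\mu(d\Gamma)=\prod_i\mu(dY_i)/m!$, and the integral includes a sum over $m\ge0$. Let $\nu$ be the measure obtained by replacing $\rho$ with the constant $c_0$ in all of space. It is translation invariant, and $|\mu|\le\nu$.

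The territory of a polymer is connected, since otherwise its components would separate the atoms. It therefore meets a connected set of at most $512p$ cubes. The number of such sets containing a given cube is at most exponential in $p$. For each set, the atomic coordinates range over a volume of at most $(512p)^p\le(512e)^p\,p!$. We can thus fix an absolute constant $c_0\le1/20$ so small that, for every bounded $S$,
\beq
\int_{U_Y\cap S\ne\emptyset}\nu(dY)\,e^{4\sigma_Y}\le\tfrac12\,\sigma(S).
\label{eq:KP}
\eeq

Next we express the coupling between polymers through $\Gc$. Define
\beq
\theta_j(\rv)=\frac{j_0(k|\rv-\rv_j|)}{\int_{B_j}d^3r'\,j_0^2(k|\rv'-\rv_j|)}\quad(\rv\in B_j),\qquad
\Theta_Y\dv=\sum_{j\in Y}\theta_j\dv_j ,
\eeq
with $j_0(x)=\sin x/x$ and $\theta_j=0$ outside $B_j$. The mean value theorem for the Helmholtz equation gives $\int\theta_jf=f(\rv_j)$ for every solution $f$ in $B_j$. If some $R_j$ exceeds $L$, we call $Y$ oversized and set $\Theta_Y=0$ instead. Otherwise $\|\theta_j\|^2\le C/|B_j|$, and the Cauchy-Schwarz inequality with Eq.~(\ref{eq:27}) gives
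\beq
\|\Theta_Y\|^2\le\sup_{\rv}\sum_{j:\,\rv\in B_j}\|\theta_j\|^2\le b ,
\eeq
where $b\ge1$ depends only on $kL$.

The territory of an oversized polymer in the sample contains a ball of radius $2L$ that covers the whole sample. No other polymer can then be present, and $p\ge L^3/4$ by Eq.~(\ref{eq:vol}). Such configurations contribute to $|A|$ at most
\beq
\frac{e^{c_0L^3}}{L^3\,\Ima\Delta}\sum_{p\ge L^3/4}\frac{p\,(c_0L^3)^p}{p!}\le\frac1{\Ima\Delta},
\label{eq:over}
\eeq
as is seen by inserting $1\le e^{p-L^3/4}$ in the sum.

In all other configurations, the mean value theorem applied twice gives $H_{jl}=-\int\theta_j\Gc\theta_l$ for atoms in different polymers. Let $H_Y$ be the matrix $H$ of the atoms of $Y$ alone, and put
\beq
T_Y=\Theta_Y\bigl(H_Y+\Theta_Y^\dagger\Gc\Theta_Y-\Delta\bigr)^{-1}\Theta_Y^\dagger .
\eeq
This operator acts within $U_Y$. With the choice $\Delta_0=16bM$, the imaginary part of the matrix in parentheses is at most $-\Delta_0/2$, and hence $\|T_Y\|\le t\equiv1/(8M)$. Territories are disjoint, so $T=\sum_{Y\in\Gamma}T_Y$ also has norm at most $t$. Iteration of Eq.~(\ref{eq:cde}) now gives the uniformly convergent series
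\beq
\sum_j\Fv^*(\rv_j)\cdot\dv_j=\sum_{m=0}^\infty\bigl(\Fv,T(\Gc T)^m\Dv\bigr).
\label{eq:born}
\eeq
Here $\Fv$ and $\Dv$ may be cut off at the distance $3L/2$ from the center of the sample, so that $\|\Fv\|\,\|\Dv\|\le15L^3$. On the oversized configurations the right-hand side is zero.

It remains to average Eq.~(\ref{eq:born}) with complex weights, whose total variation can grow exponentially with the volume. We write $S\sim\Gamma$ if the set $S$ misses all territories of $\Gamma$, and use the same symbol for polymers and families whose territories miss those of $\Gamma$. For a field $u$ that depends on the configuration, define the conditional averages
\beq
\bar u(\Gamma)=\frac1{Z_\Gamma}\int_{\Gamma'\sim\Gamma}\mu(d\Gamma')\,u(\Gamma\cup\Gamma'),\qquad
Z_\Gamma=\int_{\Gamma'\sim\Gamma}\mu(d\Gamma').
\eeq
The family $\Gamma$ may lie anywhere in space, and $\bar u(\emptyset)=\langle u\rangle$. Separating the polymers of $\Gamma$ from those of $\Gamma'$, we obtain the analog of the hierarchy of Ref.~\cite{RUO97a},
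\beq
\overline{Tu}(\Gamma)=\sum_{Y\in\Gamma}T_Y\bar u(\Gamma)
+\int_{Y\sim\Gamma}\mu(dY)\,\frac{Z_{\Gamma\cup Y}}{Z_\Gamma}\,T_Y\bar u(\Gamma\cup Y).
\label{eq:hier}
\eeq

The partition functions are controlled by the Koteck\'y-Preiss theorem, in the form given by Ueltschi \cite{UEL04}. Suppose that $a(Y)\ge0$, that $\int|\mu|e^a<\infty$, and that for each $Y$ the integral of $|\mu|e^a$ over the polymers overlapping $Y$ is at most $a(Y)$. The theorem states that $Z=\exp\sum_{m\ge1}\int\mu(dY_1)\cdots\mu(dY_m)\,\varphi(Y_1,\ldots,Y_m)$, with absolute convergence. The symmetric Ursell functions $\varphi$ are independent of $\mu$ and vanish unless the polymers form a connected cluster. Moreover,
\beq
\sum_{m\ge1}m\int|\mu|(dY_2)\cdots|\mu|(dY_m)\,|\varphi(Y_1,\ldots,Y_m)|\le e^{a(Y_1)}.
\eeq

By Eq.~(\ref{eq:KP}), the hypotheses hold with $a(Y)=\sigma_Y$ for $\mu$, for its restrictions, and for $|\mu|e^{\sigma_Y}$. Thus $Z_\Gamma\ne0$ and $\ln Z_\Gamma=\int_{\Cc\sim\Gamma}\omega(d\Cc)$, where $\omega$ is a measure on clusters $\Cc$. If $U_\Cc$ is the union of the territories in $\Cc$, then
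\beq
\int_{U_\Cc\cap S\ne\emptyset}|\omega|(d\Cc)\,e^{\sigma(U_\Cc)}
\le\int_{U_Y\cap S\ne\emptyset}\nu(dY)\,e^{2\sigma_Y}\le\sigma(S).
\eeq
The ratio in Eq.~(\ref{eq:hier}) is $\exp(-\int\omega)$, with the integral taken over the clusters that meet $U_Y$ and miss $\Gamma$. We expand the exponential. In each term we denote by $W$ the union of $U_Y$ and the territories of the clusters that appear. This gives a complex measure $\xi_Y$ on sets $W\supset U_Y$, independent of $\Gamma$, such that
\beq
1_{Y\sim\Gamma}\,\frac{Z_{\Gamma\cup Y}}{Z_\Gamma}=\int\xi_Y(dW)\,1_{W\sim\Gamma},\qquad
\int|\xi_Y|(dW)\,e^{\sigma(W)}\le e^{2\sigma_Y}.
\label{eq:shadow}
\eeq

We now pass to connected correlation functions $v$, defined by $\bar u(\Gamma)=\sum_{\Gamma'\subset\Gamma}v(\Gamma')$. Let $\Gamma_W$ consist of the polymers of $\Gamma$ whose territories meet $W$, and let $\Gamma^W$ consist of the others. Under $u\to Tu$ the function $v$ turns into
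\beq
(\hat Tv)(\Gamma)=\sum_{Y\in\Gamma}T_Y\bigl[v(\Gamma)+v(\Gamma\setminus Y)\bigr]
+\int\mu(dY)\int\xi_Y(dW)\,(-1)^{|\Gamma_W|}\,T_Y\bigl[v(\Gamma^W)+v(\Gamma^W\cup Y)\bigr].
\label{eq:That}
\eeq
Indeed, summing Eq.~(\ref{eq:That}) over the subfamilies of $\Gamma$ returns Eq.~(\ref{eq:hier}), because the alternating sum over the subfamilies of $\Gamma_W$ equals $1_{W\sim\Gamma}$. The operator $\Gc$ does not depend on the configuration and acts on each $v(\Gamma)$ separately.

The central estimate is that, in the norm $\|v\|^2=\int\nu(d\Gamma)\,\|v(\Gamma)\|^2$,
\beq
\|\hat T\|\le4t .
\label{eq:4t}
\eeq
We show that each of the four terms in Eq.~(\ref{eq:That}) has norm at most $t$. Let $1_Y$ be the indicator function of $U_Y$. Disjointness of the territories and Eq.~(\ref{eq:KP}) give, for any field $f$,
\beq
\sum_{Y\in\Gamma}\|1_Yf\|^2\le\|f\|^2,\qquad\int\nu(dY)\,\|1_Yf\|^2\le\|f\|^2 .
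\label{eq:ab}
\eeq
We also have, for any nonnegative $h$,
\beq
\int\nu(d\Gamma)\sum_{Y\in\Gamma}h(Y,\Gamma\setminus Y)=\int\nu(d\Gamma)\int_{Y\sim\Gamma}\nu(dY)\,h(Y,\Gamma).
\label{eq:mecke}
\eeq
In the first two terms of Eq.~(\ref{eq:That}) the summands have disjoint supports. The first term is then bounded by the first inequality in Eq.~(\ref{eq:ab}). The second term is bounded by Eq.~(\ref{eq:mecke}) and the second inequality.

For the last two terms we apply the Cauchy-Schwarz inequality at each point $\rv$, with the weight $e^{2\sigma_Y}$. By Eqs.~(\ref{eq:KP}) and (\ref{eq:shadow}), the integral of this weight against $\nu(dY)|\xi_Y|(dW)$ over the polymers with $\rv\in U_Y$ is at most one. For a given $\Gamma$, the squared norm of either term is therefore at most
\beq
t^2\int\nu(dY)\,e^{-2\sigma_Y}\int|\xi_Y|(dW)\,\|1_Yv(\Gamma')\|^2 ,
\eeq
where $\Gamma'=\Gamma^W$ or $\Gamma^W\cup Y$. Now integrate over $\Gamma$. The polymers in $\Gamma_W$ give a factor of at most $e^{\sigma(W)}$ by Eq.~(\ref{eq:KP}). We relax the condition $W\sim\Gamma^W$ to $Y\sim\Gamma^W$, after which the integral over $W$ cancels $e^{-2\sigma_Y}$. We are left with
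\beq
t^2\int\nu(d\Gamma)\int_{Y\sim\Gamma}\nu(dY)\,\|1_Yv(\Gamma')\|^2,\qquad\Gamma'=\Gamma\ \mbox{or}\ \Gamma\cup Y .
\eeq
In both cases Eqs.~(\ref{eq:ab}) and (\ref{eq:mecke}) bound this by $t^2\|v\|^2$. This proves Eq.~(\ref{eq:4t}).

The driving field is independent of the configuration, so its connected functions are $v(\emptyset)=\Dv$ and $v(\Gamma)=0$ otherwise. Let $\Pi$ project onto $\Gamma=\emptyset$. Apart from the oversized configurations, we have
\beq
A=\frac1{L^3}\sum_{m=0}^\infty\bigl(\Fv,\Pi\,\hat T(\Gc\hat T)^m\,\Pi\,\Dv\bigr).
\label{eq:Asum}
\eeq
Since $4tM=1/2$, this is at most $120\,t$ in magnitude. Together with Eq.~(\ref{eq:over}), this establishes Eq.~(\ref{eq:goal}) and statement (I).

A corollary is a quantitative form of the cancellation of contact interactions argued in Ref.~\cite{RUO97b}. Add to $H_{jl}$ any term $V(\rv_j-\rv_l)$ with $V(-\rv)=V(\rv)^\dagger$ that vanishes for $r>r_0$. An example is a smeared delta function of arbitrary strength. Take units in which $\bar\rho=c_0$, and suppose first that $\Ima z\ge\Delta_0/c_0$. For $r_0<1$ the new term acts only within polymers, so the proof above is unchanged.

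Give every polymer that contains a pair closer than $r_0$ two versions, one with $V$ and weight $s\mu$, the other without $V$ and with weight $(1-s)\mu$. The pair can be chosen in fewer than $p^2$ ways, and one atom is then confined to a volume $4\pi r_0^3/3$. For sufficiently small $c_0$, these polymers thus contribute only a fraction $O(r_0^3)$ of the bounds (\ref{eq:KP}) and (\ref{eq:over}). The proof of Eq.~(\ref{eq:4t}) did not use the factor $\frac12$ in Eq.~(\ref{eq:KP}). It follows that $A(s)$ is bounded on a disk $|s|\le1/(Cr_0^3)$. The Schwarz lemma compares $s=1$ with $s=0$ and gives
\beq
|A_V-A|\le C\bar\rho\,r_0^3 .
\label{eq:contact}
\eeq
When $r_0$ is not small, this follows instead from the general bound $|A|,|A_V|\le1/\Ima z$. By the same bound and the three-lines theorem, at any fixed $\Ima z>0$ the difference is bounded by a constant times a positive power of $\bar\rho r_0^3$. These estimates are uniform in the atom number and in $V$.

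We turn to statement (II), and first take the high-density limit of a fixed order $n$. In units with $\Ima\Delta=\Delta_0$, the peak density stays fixed while the sample grows. We have $\rho(\rv)=\bar\rho\,w(\varepsilon\rv)$, $k=\varepsilon k_0$, and $L=L_0/\varepsilon$, with $\varepsilon\to0$. Oversized polymers do not contribute once $L^3>4n$. In Eq.~(\ref{eq:That}), a polymer is added to the argument of $v$ only with the weight $\mu(dY)$, which is of order $p$ in the density. We may therefore restrict $v$ to families with at most $n$ atoms.

We introduce the macroscopic coordinate $\xv=\varepsilon\rv$ and measure the positions of the polymers from the field point,
\beq
v(\rv,\Gamma)=\varepsilon^{3/2}\,\tilde v(\varepsilon\rv,\Gamma-\rv).
\eeq
This change of variables is unitary, because $\nu$ is translation invariant. At each order in the density, $\hat T$ now involves $\tilde v(\xv+\varepsilon\yv,\Gamma'-\yv)$ and factors $w(\xv+\varepsilon\yv_j)$, with $\yv$ and $\yv_j$ in a bounded region. The kernel of $T_Y$ is bounded and tends to its form for $k=0$. Dominated convergence lets us set $\varepsilon=0$ on compactly supported functions continuous in $\xv$, and Eq.~(\ref{eq:4t}) extends the convergence to all $\tilde v$. Thus $\hat T$ converges strongly, order by order, to an operator $\hat T_\infty$. The latter acts at each $\xv$ separately and depends on $\xv$ only through the local density.

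To find the limit of $\Gc$, take a Fourier component of $\tilde v$ with wave vector ${\bf q}$ in $\xv$ and total wave vector ${\bf Q}$ in the polymer positions. It is multiplied by the Fourier transform of the macroscopic kernel, evaluated at ${\bf q}-{\bf Q}/\varepsilon$. For $\Gamma=\emptyset$ there is no ${\bf Q}$, and we recover the macroscopic operator $\Gc$. For $\Gamma\ne\emptyset$ we have ${\bf Q}\ne0$ almost everywhere. The integrable part $\gs_1$ then drops out by the Riemann-Lebesgue lemma, and the multiplier tends to $\frac13-\hat{\bf Q}\hat{\bf Q}$. The strong limit is therefore $\Gc\Pi+\Gc'$, where $\Gc'$ does not act on $\xv$.

Strong limits of uniformly bounded operators pass through products, and the sum in Eq.~(\ref{eq:Asum}) converges uniformly. Collecting the factors that stand between successive occurrences of $\Gc\Pi$, we obtain Eq.~(\ref{eq:macro}) to every order in the density, with
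\beq
\Phi=\sum_{m=0}^\infty\Pi\,\hat T_\infty(\Gc'\hat T_\infty)^m\,\Pi=\sum_{n=1}^\infty\Phi_n(\Delta)\,\rho^n .
\eeq
Here $\rho$ is the local density. The coefficients $\Phi_n$ do not depend on the shape of the sample, and rotational invariance makes them scalars.

To identify $\Phi_n$, take a uniform ball with $k=0$ and $\Fv=\Dv=\pol$ constant. A uniform polarization gives $\Gc\Pv=0$ inside the ball, so $\Pv=\Phi\,\pol$ and
\beq
\rho^n\,\Phi_n(\Delta)=\frac6\pi\lim_{L\to\infty}A_n .
\label{eq:ball}
\eeq
In particular, $\Phi_n$ is independent of our choice of $\Delta_0$. By (I) the convergence is locally bounded, and $\Phi_n$ is analytic for $\Ima\Delta>0$. For $k=0$, a dilation of all positions by $s$ divides $H$ by $s^3$. Equation~(\ref{eq:An}) then gives $\Phi_n(s^3\Delta)=s^{-3n}\Phi_n(\Delta)$ for every $s>0$. An analytic function with this property is a power,
\beq
\Phi_n(\Delta)=c_n\,\Delta^{-n}.
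\label{eq:power}
\eeq
We may now evaluate the bound (\ref{eq:main}) at the single point $\Delta=i$. This gives $|c_n|\le C_0^n$, and hence convergence for every phase of $\Delta$.

It remains to sum over $n$. For large $\Ima z$, statement (I) allows us to do so under the limit. For the ball, $H$ is Hermitian, and $6A/\pi$ is the Stieltjes transform in $z$ of a probability measure. Vitali's convergence theorem then extends the limit to the entire upper half-plane, where
\beq
\Phi(z)=\int\frac{\lambda(dx)}{x-z}.
\label{eq:stieltjes}
\eeq
The positive measure $\lambda$ has unit mass because $c_1=-1$. By the identity theorem, $\Phi$ equals the series (\ref{eq:series}) whenever $\Ima z>0$ and $|z|>C_0$.

For a general sample, Eq.~(\ref{eq:stieltjes}) and the Cauchy-Schwarz inequality give $\Ima[-1/\Phi(z/w)]\ge\Ima z$, while $\Ima\Gc\ge0$ on the sample. Equation~(\ref{eq:macro}) thus has a unique solution, analytic for $\Ima z>0$. Since $|A|\le1/\Ima z$, Vitali's theorem applies once more and completes the proof of (II).

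As an illustration we evaluate the coefficient for two atoms. With $u=1/4\pi r^3$, the symmetric modes of a pair have the eigenvalues $-2u$ and $u$. Their weights, averaged over the orientation of the pair, are $\frac13$ and $\frac23$. Equations~(\ref{eq:An}) and (\ref{eq:ball}) give
\beq
\frac{c_2}{\Delta^2}=\int d^3r\left[\frac1\Delta-\frac{1/3}{\Delta+2u}-\frac{2/3}{\Delta-u}\right]
=-\frac2{3\Delta}\int_0^\infty\frac{du}{(\Delta+2u)(\Delta-u)},
\qquad c_2=\frac29\,(i\pi-\ln2).
\eeq
This is the static limit of the known pair contribution \cite{LEE94,MOR95}, and we claim no novelty for it.

The example also suggests why no damping is needed. Groups of atoms can be found in resonance at any detuning, but their frequencies scale as the inverse cube of their size, and the average over sizes smooths the resonances. In Eq.~(\ref{eq:power}) the same scaling trades a rotation of the frequency in the complex plane for a rotation of the density, much as in the method of complex dilations \cite{AGU71}.

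We can now give the refractive index $n_r$ of a uniform condensate. The macroscopic field includes the contact term \cite{RUO97b}, $\epsilon_0{\bf E}=\Dv+\Gc\Pv-\Pv/3$. Equation~(\ref{eq:macro}) then reads $\Pv=\epsilon_0\chi{\bf E}$, with
\beq
n_r^2-1=\chi=\frac{\Phi}{1-\Phi/3}=-\frac1{z+\frac13+\Sigma(z)},\qquad
\Sigma(z)=-\frac1\Phi-z=c_2+\frac{c_2^2+c_3}{z}+\cdots .
\label{eq:chi}
\eeq
The LL formula of Ref.~\cite{RUO97b} corresponds to $\Sigma=0$. The series for $\Phi$, $\Sigma$, and $\chi$ all converge when $|z|$ exceeds an absolute constant, including on the real axis $z=\delta/\rho\kappa$. For $|z|\ge2C_0$, truncating $\Phi$ after the $n$-atom term leaves an error of at most $2(C_0/|z|)^{n+1}$.

The wings of the unbroadened line are consequently real analytic, with
\beq
\chi=-\frac{\rho\kappa}{\delta}
+\left(\frac13-\frac{2\ln2}{9}+\frac{2\pi i}{9}\right)\left(\frac{\rho\kappa}{\delta}\right)^2
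+O\!\left(\left|\frac{\rho\kappa}{\delta}\right|^3\right).
\eeq
The LL formula retains only the $\frac13$ in the parentheses. However large the detuning, its error is of the same order as the local-field correction itself.

The same coefficients determine the center of the line. The function $f(\tau)=\int\lambda(dx)\,e^{-ix\tau}$ is the free induction decay of a small spherical sample, with time measured in units of $1/\rho\kappa$. Equation~(\ref{eq:series}) and the uniqueness of the Laplace transform give
\beq
f(\tau)=-\sum_{n=1}^\infty c_n\frac{(-i\tau)^{n-1}}{(n-1)!}\quad(\tau\ge0),\qquad
\Phi(z)=i\int_0^\infty d\tau\,e^{iz\tau}f(\tau)\quad(\Ima z>0).
\eeq
The series for $f$ is an entire function of exponential type. Thus the Borel sum of the density expansion is exact at every detuning and for arbitrarily small positive $\Ima z$.

Our results have three limitations. First, we have not optimized the constants, and the value of $C_0$ that follows from the proof is far too large for numerical use. Second, the pointwise statements at real frequency take the high-density limit before $\eta\to0$. With radiative damping alone, the bound $|A|\le1/\Ima z$ and statement (II) give convergence of the spectrum as a distribution in $\delta/\bar\rho\kappa$. Third, for $|x|\le C_0$ we have not shown that $\lambda$ has a bounded density, so the saturation of the peak index seen in Ref.~\cite{AND21} is not proved here. In the wings, however, the index is independent of the density at fixed $\delta/\rho\kappa$, and few-atom integrals determine it with an error that decreases geometrically with the number of atoms retained.

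\end{document}
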